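\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pp}{\noindent{\em Proof. }}
\newcommand{\epf}{\hfill$\Box$}
\newcommand{\rsl}{\mathrm{sl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\bi}{\bar\imath}
\newcommand{\bj}{\bar\jmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\begin{frontmatter}
\title{Arbitrary Gradings on Simple Lie Algebras of Type ``A''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study gradings of $\rsl(n)$ over an algebraically closed field of characteristic zero without assuming that the components are indexed by a group. Every fine grading turns out to be a group grading of one of two explicit types, so every grading arises from one of these by merging components. All gradings of $\rsl(n)$ are group gradings if and only if $n\le 4$.
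\end{abstract}

\begin{keyword}
Set grading \sep group grading \sep fine grading \sep simple Lie algebra
\end{keyword}
\end{frontmatter}

\section{Introduction}

Following Patera and Zassenhaus \cite{PZ}, by a grading of a Lie algebra we mean any direct sum decomposition in which the bracket of two summands lies in a single summand. Our subject is the gradings of $\rsl(n)$ in this sense, over an algebraically closed field of characteristic zero.

Bahturin and Zaicev \cite{BZ} divided the gradings of $\rsl(n)$ by finite abelian groups into two types, according to whether they come from gradings of the matrix algebra or involve an antiautomorphism. A step in their treatment of the second type was corrected in \cite{E10,BK}. Fine group gradings are now classified up to equivalence \cite{HPP,E10}, and all group gradings up to isomorphism, in any characteristic other than $2$ \cite{BK,EK}. Real forms are treated in \cite{EKR}, and cyclic groups in arbitrary characteristic in \cite{KY}. In all these classifications the grading group is given from the start.

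This hypothesis is a real restriction, contrary to an assertion in \cite{PZ} (see \cite{E06}). Answering \cite[Question 1.11]{EK}, Elduque \cite{E21} found gradings that come from no group on the simple Lie algebras of type $D_n$, $n\equiv1\pmod{12}$. His examples are obtained by merging components of a group grading. They therefore leave open the expectation, stated in \cite{PPS} (see also \cite{Sv}), that every \emph{fine} grading of a simple Lie algebra is a group grading.

We prove this for type ``A'' and give the explicit form of the fine gradings (Theorem \ref{tmain}). We also show that the word ``fine'' can be omitted exactly when $n\le4$ (Theorem \ref{tsmall}). The other types and positive characteristic are not treated. Since no dual group is available, the structure has to be extracted from the bracket. We first show that the Killing form pairs the components, and then use traces of products of four operators to recover the multiplication of matrices.

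\section{Some notation and simple facts}

Throughout, $F$ is algebraically closed of characteristic zero, $R=M_n=\mathrm{End}\,V$ with $n\ge2$, and $L=\rsl(n)$. We write $x\circ y=xy+yx$ and $(x,y)=\tr xy$. On $L$ this form is proportional to the Killing form.

A \emph{grading} $\Gamma$ is a decomposition $L=\bigoplus_{s\in S}L_s$ into nonzero subspaces, called \emph{components}, such that every nonzero $[L_s,L_t]$ lies in a component. We denote the index of that component by $s\cdot t$. Elements of $L_s$ are \emph{homogeneous}, and the nonzero ones have \emph{degree} $s$. A subspace is \emph{graded} if it is spanned by homogeneous elements. A linear operator is \emph{neutral} if it maps each component into itself.

We call $\Gamma$ a \emph{group grading} if $S$ embeds in a group so that $s\cdot t=st$ whenever $s\cdot t$ is defined. This group may be taken abelian \cite[Lemma 1]{BZ}. We call $\Gamma$ \emph{fine} if it has no proper refinement in the class of all gradings. Every grading has a fine refinement.

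The following remark will be used constantly.
\begin{itemize}
\item[(H)] If $a,b,c$ are homogeneous and $a+b=c$, then the nonzero ones among them have the same degree.
\end{itemize}

The first lemma is well known.

\begin{lemma}\label{lcent}
$L$ is not the sum of the centralizers of two nonzero elements $y,y'$.
\end{lemma}

\pp Otherwise, passing to orthogonal complements, $[y,L]\cap[y',L]=0$. Then $[y,y']=0$, and hence $\ad y\ad y'=0$. In $R\otimes R\cong\mathrm{End}\,R$ this reads $yy'\otimes I-y\otimes y'-y'\otimes y+I\otimes y'y=0$. Projecting both factors onto $L$ gives $y\otimes y'+y'\otimes y=0$, which is impossible.\epf

For $x\in L$ let $L=L^0(x)\oplus L^1(x)$ be the Fitting decomposition of $\ad x$. If $L^1=L^1(x)\ne0$, then $L^1+[L^1,L^1]$ is a nonzero ideal, so it equals $L$.

\begin{lemma}\label{lfit}
If $x$ is homogeneous, then $L^0(x)$ and $L^1(x)$ are graded, and $\ad x$ permutes the nonzero spaces $L_t\cap L^1(x)$.
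\end{lemma}

\pp Let $x\in L_s$ and $D=\ad x$. For large $N$ we have $L^1=D^NL$, so $L^1$ is graded. Since $D$ is bijective on $L^1$, it permutes the components of $L^1$. Assume $L^1\neq0$, and let $\pi$ be the projection onto $L^1$ along $L^0$. To see that $\pi$ is neutral, it suffices to show that $\pi c$ has the degree of $c$ when $c=[a,b]$, the elements $a,b\in L^1$ are homogeneous, and $\pi c\ne0$.

The elements $c_{ij}=[D^ia,D^jb]$, $i,j\in\Z$, are homogeneous, and
\begin{equation}\label{eleib}
Dc_{i-1,j}=c_{ij}+c_{i-1,j+1}.
\end{equation}
Call $c_{ij}$ \emph{essential} if $\pi c_{ij}\ne0$. We claim that in this case $c_{i-1-r,j+r}$ is essential for some $r\ge0$.

On $L^1\otimes L^1$ consider $A=D\otimes1$, $C=D^{-1}\otimes D$ and the map $\Pi(u\otimes v)=\pi[u,v]$. Then $\Pi A(1+C)=D\Pi$. Let $w=w_0+w_1$ be the Fitting decomposition of $w=D^{i-1}a\otimes D^jb$ with respect to $1+C$. As $D$ is invertible on $L^1$, we have $\Pi Aw_0=0$. Also $w_1=(1+C)f(C)w$ for some polynomial $f$. Thus $\pi c_{ij}=\Pi Aw=D\Pi f(C)w$. Since $\Pi C^rw=\pi c_{i-1-r,j+r}$, the claim follows.

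Take the least such $r$. By (\ref{eleib}) and (H), the elements $c_{ij},c_{i-1,j+1},\dots,c_{i-r,j+r}$ are essential and have the same degree, which is also the degree of $Dc_{i-1-r,j+r}\ne0$. So the degree of any essential element is the image, under the partial map $\tau:t\mapsto s\cdot t$, of the degree of another one. Hence $\deg c$ lies in the image of every power of $\tau$, and is a periodic point of $\tau$. The element $\pi c=(D|_{L^1})^{-N}D^Nc$ is homogeneous, and its degree is also periodic. The two degrees have the same image under $\tau^N$, so they coincide.\epf

\section{Two types of group gradings, and a non-group grading}

\subsection{The group gradings}

The constructions in this subsection are known \cite{BSZ,BZ,E10}. We put them in the form needed later.

Call a subgroup $G\subset GL_\ell$ containing the scalars a \emph{Pauli group} if its elements commute up to scalars, $gg'=\beta(g,g')g'g$, and $M_\ell$ is the direct sum of the distinct lines $Fg$. Clearly $\beta$ is nondegenerate on $G/F^*$. By \cite[Theorem 5]{BSZ}, such a group is conjugate to a Kronecker product of groups generated by scalars and by the clock and shift matrices. If $\beta$ takes only the values $\pm1$, the factors consist of $2\times2$ matrices, and in this realization ${}^tg=\pm g$ for all $g\in G$.

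\begin{lemma}\label{lpauli}
Let $\cY$ be a basis of $M_\ell$ consisting of invertible matrices. Let $\cX$ be a spanning set of invertible matrices with $F^*\cX=\cX$. If every $y\in\cY$ is an eigenvector of every $\Ad x$, $x\in\cX$, then $\cX=F^*\cY$ and $\cX$ is a Pauli group.
\end{lemma}

\pp The maps $\Ad x$ commute, so the elements of $\cX$ commute up to scalars. The group they generate therefore consists of common eigenvectors. Two members of $\cY$ with the same eigenvalues have a central ratio, so every common eigenvector lies in $F^*\cY$. Since $\cX$ spans $M_\ell$, the claim follows.\epf

Let $n=q\ell$, $R=M_q\otimes M_\ell$ and $R_{ij}=E_{ij}\otimes M_\ell$. Let $\cD\subset M_q$ be the diagonal subalgebra and $G\subset GL_\ell$ a Pauli group. Zero subspaces are to be omitted from the following lists.

\textsc{Type I.} The components are the lines $F(E_{ij}\otimes g)$, $i\ne j$, and the spaces $L\cap(\cD\otimes g)$, where $g\in G$.

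\textsc{Type II.} Suppose that $q\ge2$, that $\beta$ takes only the values $\pm1$, and that ${}^tg=\pm g$ on $G$. Choose a permutation $i\mapsto\bi$ of $\{1,\dots,q\}$ of order at most $2$, and elements $Y_i=Y_{\bi}\in G$ with $Y_1=I$. Define an antiautomorphism of $R$ by
\begin{equation}\label{ephi}
\vp(E_{ij}\otimes X)=E_{\bj\,\bi}\otimes Y_j\,{}^tX\,Y_i^{-1}.
\end{equation}
The components are the lines $F(x\pm\vp x)$, where $x=E_{ij}\otimes g$ and $i\ne j$, and the eigenspaces of $\vp$ in the spaces $L\cap(\cD\otimes g)$.

In both types we call the listed lines \emph{off-diagonal}. For $q\ge2$ they generate $L$.

\begin{proposition}\label{ptypes}
The decompositions of Types I and II are group gradings.
\end{proposition}

\pp Type I is the restriction of a grading of $R$ by $\Z^q\times G/F^*$.

For Type II write ${}^tY_i=k_iY_i$. Then $\vp^2=k_ik_j$ on $R_{ij}$. Consider the following automorphisms of $L$:
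\begin{gather*}
\Ad(\mathrm{diag}(c_i)\otimes g),\quad\text{where } g\in G,\ c_ic_{\bi}=\beta(g,Y_i);\\
-\vp\,\Ad(\mathrm{diag}(d_i)\otimes I),\quad\text{where } d_id_{\bi}=k_i.
\end{gather*}
For $x=E_{ij}\otimes g'$, they multiply $x\pm\vp x$ by $c_ic_j^{-1}\beta(g,g')$ and by $\mp d_id_j^{-1}$, respectively. As the off-diagonal lines generate $L$, these automorphisms are simultaneously diagonalizable.

Those of the first kind with $g=I$ act on $R_{ij}$ by the character $c_ic_{\bj}$. For $i\ne j$ this character is nontrivial and determines the unordered pair $\{i,\bj\}$. So their common eigenspaces are $L\cap\bigoplus R_{ii}$ and the spaces $R_{ij}+R_{\bj\,\bi}$, $i\ne j$. The other automorphisms of the first kind separate the lines of $G$, and those of the second kind separate the two signs. Thus the components are exactly the common eigenspaces, and $L$ is graded by a character group.\epf

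\subsection{A grading that comes from no group}

As in \cite{E21}, we merge components of a group grading along a combinatorial pattern.

\begin{proposition}\label{pex}
For $n\ge5$ the algebra $\rsl(n)$ has a grading that is not a group grading.
\end{proposition}

\pp Read the first five indices modulo $5$. Start with the root decomposition, with Cartan subalgebra $H$, and merge root spaces into the eight planes
$$
FE_{i+1,i}+FE_{i,i+2},\qquad FE_{i+2,i}+FE_{i,i+1}\qquad(i=1,2,3,4).
$$
View $E_{ab}$ as an arc $a\to b$. Each plane is then a path $b\to i\to c$ with centre $i$ and ends $\{b,c\}=\{i+1,i+2\}$. No arc is used twice.

Brackets with $H$ preserve all the summands. The only arc having nonzero brackets with both arcs of the path $b\to i\to c$ is $c\to b$, and these two brackets span the opposite path $c\to i\to b$. Two paths with the same centre have their bracket in $FE_{bc}$ or in $H$.

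For two paths with different centres, each common vertex contributes at most one nonzero bracket. If there are two common vertices, they are the ends of one path $b\to i\to c$ and are joined by an arc of the other. Both contribute only if that arc is $c\to b$, and then the bracket is again the opposite path. So we have a grading.

If it were a grading by an abelian group, then $H$ would have degree $0$, and $\deg E_{ab}=x_a-x_b$ for suitable group elements $x_a$. The merging gives $2x_i=x_{i+1}+x_{i+2}$ for $i=1,2,3,4$. The sum of these relations is the same relation for $i=5$, that is, $\deg E_{15}=\deg E_{52}$. But $E_{15}$ and $E_{52}$ lie in different components.\epf

\section{Fine gradings. General Results}

From here to the end of Section \ref{souter}, $\Gamma$ is a fine grading of $L$.

Let $T$ be the set of all $t\in L$ such that $\ad t$ is scalar on each component. Every component then has a \emph{weight} in $T^*$. By fineness, a neutral diagonalizable derivation or automorphism is scalar on each component. In particular, $T$ contains every semisimple $t$ with $\ad t$ neutral.

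All derivations of $L$ are inner, so $T$ is the space of functions $f$ on $S$ with $f(s\cdot r)=f(s)+f(r)$. This space is defined over $\mathbb{Q}$, and the Killing form is positive definite on its rational points. Hence the form is nondegenerate on $T$, and for each nonzero weight $\alpha$ the element $t_\alpha\in T$ representing $\alpha$ satisfies $\alpha(t_\alpha)\ne0$.

We write $y=y_{\rm ss}+y_{\rm nil}$ for the Jordan decomposition.

\begin{lemma}\label{lneut}
Let $y$ be homogeneous. If $\ad y$ has a homogeneous eigenvector with nonzero eigenvalue, then $y_{\rm ss}\in T$.
\end{lemma}

\pp Put $D=\ad y$ and write $L^1(y)=L'\oplus L''$. Here $L'$ is the sum of the spaces $L_t\cap L^1(y)$ that are fixed by the permutation of Lemma \ref{lfit}, and $L''$ is the sum of the others.

On a cycle of length $d>1$, let $\Theta$ multiply the $k$th space by $\zeta^k$, where $\zeta$ is a primitive $d$th root of unity. Then $\Theta D\Theta^{-1}=\zeta D$, so $L''$ contains no homogeneous generalized eigenvector of $D$. Hence $W=L^0(y)\oplus L'$ is the span of all homogeneous generalized eigenvectors of $D$, and is a subalgebra. The set $J=\{z\in W:[z,L]\subset W\}$ is an ideal of $W$.

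Let $z,a$ be homogeneous, with $Dz=\nu z$, $\nu\ne0$, and $[z,a]\ne0$. Applying (H) to $D[z,a]=\nu[z,a]+[z,Da]$ shows that $D[z,a]$ lies in the component of $[z,a]$. Therefore $[z,a]\in W$, and so $z\in J$.

Let $V_1,\dots,V_k$ be the eigenspaces of $y_{\rm ss}$. The $L^0(y)$-modules $H_{ij}=\mathrm{Hom}(V_j,V_i)$, $i\ne j$, are irreducible and pairwise nonisomorphic. So $L'$, which is nonzero by hypothesis, is the sum of some of them. Each $H_{ij}\subset L'$ contains an eigenvector of $D$, whose homogeneous parts are again eigenvectors. Hence $H_{ij}\subset J$, and consequently $H_{im},H_{mj}\subset L'$ for all $m\ne i,j$.

If $k\ge3$, this forces $L'=L^1(y)$. If $k=2$, then $D$ has at most one eigenvalue on $L''$, which is nonzero. Since $D$ has trace zero on $L''$, again $L''=0$. Thus $D$ is neutral on $L^1(y)$, and it follows that $\ad y_{\rm ss}$ is neutral on $L$.\epf

\begin{lemma}\label{lss}
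Every homogeneous element $x$ of weight zero is semisimple.
\end{lemma}

\pp The centralizer $K$ of $T$ and $x_{\rm ss}$ in $L$ is graded, by Lemma \ref{lfit}, and $K+FI$ is a semisimple associative algebra. Suppose that $e=x_{\rm nil}^m\ne0$ and $x_{\rm nil}^{m+1}=0$, where $m\geq1$. Then $e^2=0$, and $J=(\ad x)^{2m}K=eKe$ is graded.

For $a,b\in J$ and $z\in K$ we have $[[a,z],b]=azb+bza\in J$. Choose $z\in K$ with $eze=e$. Then $e\in J$, and $\ad[e,z]$ acts on $J$ as multiplication by $2$. So some homogeneous $y\in[J,K]$ has nonzero trace on $J$. This $y$ maps some component of $J$ into itself with nonzero trace, and Lemma \ref{lneut} gives $y_{\rm ss}\in T$. But $T$ annihilates $J$, so the trace is zero, a contradiction.\epf

\begin{lemma}\label{lcanc}
{\rm (a)} If $s\cdot t=s\cdot t'$, then $t=t'$.

{\rm (b)} If $\ad y$ maps every component into a component, then $y$ is homogeneous.

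{\rm (c)} For each homogeneous $x\ne0$ there is a homogeneous $x'$ such that $\ad x'\ad x$ is neutral and has the same kernel as $\ad x$.
\end{lemma}

\pp We begin with (c) for $x$ of weight $\alpha\ne0$. Choose a homogeneous $x'$ with $(x,x')\ne0$. The element $z=[x,x']$ is homogeneous of weight zero, and $(z,t)=\alpha(t)(x,x')$ for $t\in T$. Thus $\tr(\ad z\ad t)\ne0$ for some $t\in T$, so $\ad z$ maps some component into itself with nonzero trace. By Lemmas \ref{lneut} and \ref{lss}, $z\in T$. Hence $z$ is a nonzero multiple of $t_\alpha$, and after rescaling $x'$ we have an $\rsl(2)$-triple $x,z,x'$.

Put $X=\ad x$, $Y=\ad x'$ and $N=YX$. By the representation theory of $\rsl(2)$, the operator $N$ is semisimple and $\ker N=\ker X$. If $a$ is homogeneous and $[z,a]=ka$ with $k\ne0$, then (H) applied to $XYa-Na=ka$ shows that $Na$ lies in the component of $a$.

The remaining components are spanned by nonzero brackets $[a,b]$, where $a,b\in L^1(z)$ are homogeneous eigenvectors of $N$. We have $N[a,b]=Y[Xa,b]+Y[a,Xb]$. If $Xa\ne0$, then $[Na,b]$ is a nonzero multiple of $[a,b]$. Applying (H) to $Y[Xa,b]=[Na,b]+[Xa,Yb]$ puts $Y[Xa,b]$ in the component of $[a,b]$. The term $Y[a,Xb]$ is handled in the same way. So $N$ is neutral.

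To prove (a), choose $x\in L_s$ that annihilates neither $L_t$ nor $L_{t'}$. If $x$ has nonzero weight, then $\ad x'$ maps $L_{s\cdot t}$ nontrivially into both $L_t$ and $L_{t'}$, so $t=t'$. If $x$ has weight zero, then $L^0(x)=\ker\ad x$ by Lemma \ref{lss}, and Lemma \ref{lfit} applies.

For (b), write $y=\sum y_u$ with $y_u\in L_u$. For homogeneous $a$, the nonzero brackets $[y_u,a]$ have distinct degrees by (a), so at most one of them is nonzero. By Lemma \ref{lcent}, at most one $y_u$ is nonzero.

It remains to prove (c) for $x$ of weight zero. Let $\nu\mapsto\bar\nu$ be the conjugation of $F$ over a real closed subfield of index $2$. It inverts the roots of unity. Let $x'$ be obtained from the semisimple matrix $x$ by conjugating its eigenvalues and keeping its eigenspaces. Choose $m>0$ such that $D^m$ is neutral, where $D=\ad x$.

On the $\nu$-eigenspace of $D$, the operator $(\ad x')D$ acts as $\nu\bar\nu$, which depends only on $\nu^m$. So it is a polynomial in $D^m$. It is therefore neutral, and its kernel is $\ker D$. On $L^1(x)$ the map $\ad x'$ is the product of a neutral operator and $D^{-1}$, and on $L^0(x)$ it is zero. By (b), $x'$ is homogeneous.\epf

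\begin{proposition}\label{pdual}
There is an involution $s\mapsto s^*$ of $S$ with the following properties.

{\rm (i)} $(L_s,L_t)\ne0$ if and only if $t=s^*$. Whenever $s\cdot r$ is defined, we have $t\cdot(s\cdot r)=r$ if and only if $t=s^*$.

{\rm (ii)} If $x\in L_s$ and $y\in L_{s^*}$, then $\ad x\ad y$ is neutral and $[x,y]\in T$. If the weight of $L_s$ is zero, then $[x,y]=0$.

{\rm (iii)} $T$ is either zero or a component. If $s\cdot r=r$ for some $r$, then $L_s=T$.
\end{proposition}

\pp Choose $x\in L_s$ with $[x,L_r]\ne0$ for all $r$ such that $s\cdot r$ is defined, and put $s^*=\deg x'$. Lemma \ref{lcanc}(a),(c) gives the second statement of (i). If $(L_s,L_t)\ne0$, computing the Killing form shows that $t\cdot(s\cdot r)=r$ for some $r$, so $t=s^*$. The form is nondegenerate and symmetric, which completes (i) and gives $s^{**}=s$.

In (ii), both $\ad x\ad y$ and $\ad y\ad x$ are neutral by (i). The element $[x,y]$ is semisimple by Lemma \ref{lss}, so it lies in $T$. In weight zero it is also orthogonal to $T$.

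If $s\cdot r=r$, then $L_s$ has weight zero. By Lemmas \ref{lneut} and \ref{lss}, every $x\in L_s$ with $[x,L_r]\ne0$ lies in $T$, so $L_s\subset T$. By Lemma \ref{lcanc}(b) the subspace $T$ consists of homogeneous elements, so it lies in one component. This proves (iii).\epf

We call $L_s$ and $L_{s^*}$, and also their elements, \emph{dual} to each other.

\section{The Block Decomposition}

From here to the end of Section \ref{souter} we assume $n\ge3$. Call homogeneous elements $z,w$ \emph{unrelated} if they lie in components that are not dual. In that case $(z,w)=0$, and Proposition \ref{pdual}(i) gives
\begin{equation}\label{evan}
\tr(N\ad z\,N'\ad w)=0\quad\text{for all neutral }N,N'.
\end{equation}

Let $x_1,\dots,x_4\in L$, and let $\ve_i=\pm1$ with $\ve_1\ve_2\ve_3\ve_4=1$. Define operators on $R$ by $A_iv=x_iv+\ve_ivx_i$. The trace of $v\mapsto avb$ is $\tr a\tr b$, so
\begin{equation}\label{etr}
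\begin{split}
\tr A_1A_2A_3A_4={}&n\tr(x_1x_2x_3x_4+x_4x_3x_2x_1)+2\ve_1\ve_2(x_1,x_2)(x_3,x_4)\\
&+2\ve_1\ve_3(x_1,x_3)(x_2,x_4)+2\ve_1\ve_4(x_1,x_4)(x_2,x_3).
\end{split}
\end{equation}

Put
$$
\cN=\{a\in R:(a,z\circ w)=0\text{ for all unrelated }z,w\},\qquad B=\cN\cap L.
$$
Then $\cN=FI\oplus B$, and $a\circ L_u\subset L_u+FI$ for all $a\in\cN$ and $u\in S$.

\begin{lemma}\label{lN}
If $x,y$ are dual, then $x\circ y\in\cN$. The space $B$ is either zero or a self-dual component, and $\cN$ is a commutative semisimple subalgebra of $R$.
\end{lemma}

\pp Let $z,w$ be unrelated. Apply (\ref{evan}) and (\ref{etr}) to $\ad x\ad y\ad z\ad w$. The three products of pairings vanish, so $\tr(xyzw+yxwz)=0$. Adding the same relation with $x$ and $y$ interchanged gives $(x\circ y,z\circ w)=0$.

Now let $a\in B$, and put
$$
\lambda=(a^2,z\circ w),\qquad\mu=\tr azaw,\qquad\nu=(a,z)(a,w).
$$
The operator $Jv=a\circ v-\frac2n(a,v)I$ on $L$ is neutral. Hence the three quantities $\tr(J\ad z\,J\ad w)$, $(Jz,Jw)$ and $\tr(J^2\ad z\ad w)$ vanish. We compute them using (\ref{etr}), the congruence $J^2v\equiv a\circ(a\circ v)-\frac4n(a,v)a$ modulo $FI$, and the identity $(a,[z,[w,a]])=\lambda-2\mu$. The result is
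$$
2n\mu-4\nu=0,\qquad\lambda+2\mu-\tfrac4n\nu=0,\qquad n\lambda-4\nu-\tfrac4n(\lambda-2\mu)=0.
$$
Thus $\lambda=0$ and $(n^2-4)\nu=0$.

The equality $\lambda=0$ says that $a^2\in\cN$. The equality $\nu=0$ says that $u'=u^*$ whenever $a$ has nonzero parts in $L_u$ and $L_{u'}$, the case $u=u'$ included. So a nonzero $a$ is homogeneous of self-dual degree.

If $B\ne0$, it follows that $B$ lies in one self-dual component $L_h$. This component has weight zero, so it consists of commuting semisimple matrices. Hence $\cN$ is a commutative semisimple algebra. The traceless part $b$ of a nontrivial idempotent of $\cN$ is invertible in $\cN$. For $x\in L_h$ we have $bx=\frac12b\circ x\in\cN$, so $x\in\cN$. Thus $B=L_h$.\epf

The component $T$, if nonzero, is self-dual. So $TT\subset\cN$ and $\cN T\subset T+FI$, and $\cC=\cN+T$ is a commutative semisimple algebra. Let $e_1,\dots,e_q$ be its primitive idempotents, and put $V_i=e_iV$ and $R_{ij}=e_iRe_j$. By Lemma \ref{lN} and Proposition \ref{pdual}(ii),
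\begin{equation}\label{ekey}
xy=\tfrac12(x\circ y+[x,y])\in\cC\quad\text{for all dual }x,y.
\end{equation}

Call $\Gamma$ \emph{inner} if $B=T$, and \emph{outer} otherwise. In the inner case $\cN=\cC$, and we put $M_{ij}=R_{ij}$.

In the outer case $q\ge2$ and $T$ is orthogonal to $\cN$, so $\cN T\subset T$. The map equal to $1$ on $\cN$ and to $-1$ on $T$ is then an automorphism of $\cC$, say $e_i\mapsto e_{\bi}$. We put $M_{ij}=R_{ij}+R_{\bj\,\bi}$. The primitive idempotents of $\cN$ are the $e_i$ with $\bi=i$ and the sums $e_i+e_{\bi}$ with $\bi\ne i$.

In both cases let $K=L\cap\bigoplus R_{ii}$.

\begin{lemma}\label{lblocks}
Let $q\ge2$.

{\rm (a)} Every component lies in $K$ or in some $M_{ij}$, $i\ne j$.

{\rm (b)} Let $L_u\subset K$, $L_u\ne B$, and let $p$ be a primitive idempotent of $\cN$. Then $pL_u\subset L_u$, and $pL_u$ is either zero or a line spanned by an element invertible on $pV$.

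{\rm (c)} All $V_i$ have the same dimension $\ell$. The components in $M_{ij}$, $i\ne j$, are lines. If $M_{ij}=R_{ij}$, they have the form $Fx$ with $x:V_j\to V_i$ invertible, and $Fx^{-1}$ is dual to $Fx$. Otherwise they come in pairs $F(x\pm x')$, with $x\in R_{ij}$ and $x'\in R_{\bj\,\bi}$ invertible, and $F(x^{-1}+x'^{-1})$ is dual to $F(x+x')$.
\end{lemma}

\pp (a) In the inner case this is the weight decomposition. In the outer case consider the conjugations by $\sum d_ie_i$ with $d_id_{\bi}=1$. They are generated by the torus with Lie algebra $T$ and by the maps $\Ad(I-2e_i)=1-2(\ad e_i)^2$ with $\bi=i$. These maps are neutral, because $B$ is self-dual. So all the conjugations are scalar on each component. Their common eigenspaces are $K$ and the $M_{ij}$, as in the proof of Proposition \ref{ptypes}.

(b) For $x\in L_u$ we have $2px=p\circ x\in L_u+FI$ and $(p,x)=0$, so $px\in L_u$. Given $0\ne x\in pL_u$, choose $z\in pL_{u^*}$ with $(x,z)\ne0$. Every $y\in pL_u$ commutes with $z$, so $yz\in\cN\cap pRp=Fp$. Since $xz\neq0$, the claim follows.

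(c) Suppose $M_{ij}=R_{ij}$, and let $0\ne x\in R_{ij}$ be homogeneous. By (\ref{ekey}), every dual $y$ satisfies $xy\in Fe_i$ and $yx\in Fe_j$. Some such $y$ has $(x,y)\ne0$. So $x$ is invertible and the dual component is $Fx^{-1}$.

Otherwise $\Gamma$ is outer and $j\ne i,\bi$. Let $x+x'\ne0$ be homogeneous, with $x\in R_{ij}$ and $x'\in R_{\bj\,\bi}$. Its bracket with the primitive idempotent of $\cN$ containing $e_i$ is $x-x'$. This is homogeneous of a different degree, by Proposition \ref{pdual}(iii). Any $y+y'$ dual to $x+x'$, with $y\in R_{ji}$ and $y'\in R_{\bi\,\bj}$, is therefore orthogonal to $x-x'$. That is, $\tr xy=\tr x'y'$. By (\ref{ekey}), the products $xy,\ yx,\ x'y',\ y'x'$ are multiples of $e_i,\ e_j,\ e_{\bj},\ e_{\bi}$, and we conclude as before.\epf

For $q\ge2$ let $\cX_{ij}$ be the set of nonzero elements $e_ixe_j$ with $x$ homogeneous. It spans $R_{ij}$. For $i\ne j$ it consists of the nonzero multiples of a basis of $\ell^2$ invertible maps, and $\cX_{ji}=\cX_{ij}^{-1}$.

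\begin{lemma}\label{lsame}
Let $q\ge2$. Let $\Gamma'$ be a grading of Type I if $\Gamma$ is inner, and of Type II with the same permutation $i\mapsto\bi$ if $\Gamma$ is outer, such that $E_{ii}\otimes I=e_i$. If the off-diagonal lines of $\Gamma'$ are components of $\Gamma$, then $\Gamma=\Gamma'$.
\end{lemma}

\pp Iterated brackets of off-diagonal lines span $L$ and are homogeneous for both gradings. So the two gradings have a common refinement, and since $\Gamma$ is fine, it refines $\Gamma'$. The components of $\Gamma'$ inside $\cC$ are the nonzero spaces among $T$ and $B$, which are components of $\Gamma$.

Let $M\subset\cD\otimes g$ be a component of $\Gamma'$ with $g$ nonscalar. It is the sum of lines $pL_u$ as in Lemma \ref{lblocks}(b). Take nonzero $x\in pL_u$ and $x'\in p'L_{u'}$ in $M$. If $p=p'$, then $u=u'$, because $\dim(M\cap pRp)\le1$. Otherwise choose $i,j$ with $pe_i=e_i$ and $p'e_j=e_j$, and a homogeneous $0\ne y\in M_{ij}$. The brackets $[x,y]$ and $[x',y]$ are nonzero and lie in the same off-diagonal line. So $u=u'$ by Lemma \ref{lcanc}(a).\epf

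\section{Inner Gradings}

\begin{proposition}\label{pinner}
An inner fine grading is conjugate to a grading of Type I.
\end{proposition}

\pp \emph{Case $q=1$.} Here $T=0$, so all homogeneous elements are semisimple. By (\ref{ekey}), each component is a line $Fx$ with $x$ invertible, and its dual is $Fx^{-1}$. The operator
$$
\Phi_x=\Ad x+\Ad x^{-1}=2-\ad x\ad x^{-1}
$$
is neutral. Let $x,y$ be nonzero homogeneous elements, so that $\Phi_xy=\lambda y$ for some $\lambda$. We shall show that $u=xyx^{-1}y^{-1}$ is a scalar. Lemma \ref{lpauli}, applied to the components together with $FI$, then finishes this case.

If $\lambda=\pm2$, then $\Ad x(y)=\pm y$, since $\Ad x$ is semisimple. So let $\lambda=\gamma+\gamma^{-1}$ with $\gamma^2\ne1$. We have $\tr(u+u^{-1})=n\lambda$, and by symmetry this also gives $\Phi_yx=\lambda x$. The product
$$
[x,y][x^{-1},y^{-1}]=u+u^{-1}-2I
$$
has nonzero trace. Its two factors are therefore dual, and the product is scalar. Thus $u+u^{-1}=\lambda I$. From $x^2y+yx^2=\lambda xyx$ we obtain $xux^{-1}=\lambda I-u^{-1}=u$. In the same way $u$ commutes with $y$. Hence $V=V_+\oplus V_-$, where $V_\pm$ is invariant under $x$ and $y$, and $xy=\gamma^{\pm1}yx$ on $V_\pm$.

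Suppose both summands are nonzero. On either of them the four elements $x^{\pm1}y^{\pm1}$ are linearly independent, since they have distinct pairs of eigenvalues for $\Ad x$ and $\Ad y$. The operators $\Phi_x$ and $\Phi_y$ are diagonal in the same basis of $R$, so they commute. In $R\otimes R$ this means
$$
\sum_{a,b=\pm1}x^ay^b\otimes y^{-b}x^{-a}=\sum_{a,b=\pm1}y^bx^a\otimes x^{-a}y^{-b}.
$$
The second factors on the right are independent, so $yx=\sum c_{ab}x^ay^b$ for some scalars $c_{ab}$. Restriction to $V_+$ gives $c_{11}=\gamma^{-1}$, while restriction to $V_-$ gives $c_{11}=\gamma$. This contradiction shows that $u$ is scalar.

\emph{Case $q\ge2$.} By Lemma \ref{lblocks}(b), each $x\in\cX_{jj}$ is homogeneous or is a multiple of $e_j$. So $yx=[y,x]\in\cX_{ij}$ for all $y\in\cX_{ij}$, $i\ne j$. Since $\cX_{jj}$ spans $R_{jj}$, we get $y\cX_{jj}=\cX_{ij}$ for every such $y$. Hence $\cX_{jj}$ is a group, and $R_{jj}$ is the direct sum of its lines.

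For $x,x'\in\cX_{jj}$ the element $xx'-x'x$ is homogeneous, so it lies in one of these lines. This forces $xx'\in Fx'x$. Thus $G=\cX_{11}$ is a Pauli group.

For distinct $i,j,k$ and $x\in\cX_{ij}$, $y\in\cX_{jk}$, we have $xy=[x,y]\in\cX_{ik}$. Use chosen elements of the sets $\cX_{1j}$ to identify all the $V_j$ with $V_1$. Then $\cX_{ij}=E_{ij}\otimes G$, and Lemma \ref{lsame} applies.\epf

\section{Outer Gradings}\label{souter}

Now let $\Gamma$ be outer. We define a map $\theta:\cX_{ij}\to\cX_{\bj\,\bi}$, up to the sign of each value.

If $j=\bi$, put $\theta x=\pm x$. If $j\ne i,\bi$, put $\theta x=\pm x'$, with $x'$ as in Lemma \ref{lblocks}(c).

It remains to treat $x\in\cX_{jj}$ with $\bj\ne j$. By Lemma \ref{lblocks}(b), and because $e_j-e_{\bj}\in T$, there is an $x'\in\cX_{\bj\,\bj}$ such that $x+x'$ spans one of the lines $pL_u$. For any $y\in\cX_{j\bj}$, Proposition \ref{pdual}(ii) shows that
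$$
x+x'-[y,[y^{-1},x+x']]=yx'y^{-1}+y^{-1}xy
$$
lies in the same line. It follows that
\begin{equation}\label{econj}
x'=\pm y^{-1}xy\quad\text{for all }y\in\cX_{j\bj}.
\end{equation}
We put $\theta x=\pm x'$.

For $x\in\cX_{ij}$ let $\tilde x$ be $x$ if $j=\bi$, and a homogeneous element of the form $x\pm\theta x$ otherwise. Then $\tilde x$ is homogeneous, except possibly when $x$ is a multiple of some $e_j$.

\begin{lemma}\label{ltheta}
Each $\cX_{jj}$ is a Pauli group whose elements commute or anticommute. For all $i,j,k$ and all $x\in\cX_{ij}$, $y\in\cX_{jk}$, we have
\begin{equation}\label{etheta}
xy\in\cX_{ik},\qquad\theta(xy)=\pm\,\theta y\,\theta x.
\end{equation}
\end{lemma}

\pp Let $i\ne j,\bj$, and let $x\in\cX_{ij}$, $y\in\cX_{jj}$. If $y$ is a multiple of $e_j$, then (\ref{etheta}) is clear. Otherwise it follows from $[\tilde x,\tilde y]=xy\pm\theta y\,\theta x$.

If $\bj=j$, such an index $i$ exists. As in Proposition \ref{pinner}, $\cX_{jj}$ is then a group whose lines decompose $R_{jj}$. For $y,y'\in\cX_{jj}$, the element $\theta(xyy')$ equals both $\pm y'y\,\theta x$ and $\pm yy'\,\theta x$. So $yy'=\pm y'y$.

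If $\bj\ne j$, fix $w\in\cX_{j\bj}$. By (\ref{econj}), each element of $\cX_{jj}$ commutes or anticommutes with each element of $\cX_{j\bj}w^{-1}$. By Lemma \ref{lpauli}, $\cX_{jj}=\cX_{j\bj}w^{-1}$ is a Pauli group of the required kind. Together with (\ref{econj}), this gives (\ref{etheta}) for the triple of indices $(\bj,j,j)$. In both cases (\ref{etheta}) also holds for $(j,j,j)$.

Every $\cX_{ij}$ is now known to consist of $\ell^2$ lines of invertible maps. Moreover $\theta(x^{-1})=\pm(\theta x)^{-1}$, by Lemma \ref{lblocks}(c) and (\ref{econj}). Hence the validity of (\ref{etheta}) for a triple $(i,j,k)$ implies its validity for all permutations of the triple. This settles the triples with a repeated index. A triple of distinct indices can be ordered so that $k\ne\bi$. Then $[\tilde x,\tilde y]=xy\pm\theta y\,\theta x$, with the two terms in the different blocks $R_{ik}$ and $R_{\bar k\,\bi}$, and (\ref{etheta}) follows.\epf

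\begin{proposition}\label{pouter}
An outer fine grading is conjugate to a grading of Type II.
\end{proposition}

\pp Use chosen elements of the sets $\cX_{1j}$ to identify $R$ with $M_q\otimes M_\ell$. By Lemma \ref{ltheta}, $\cX_{ij}=E_{ij}\otimes G$ for a Pauli group $G$, and we may assume ${}^tg=\pm g$ on $G$.

Write $\theta(E_{1j}\otimes I)=\pm E_{\bj\,\bar1}\otimes Y_j$ with $Y_1=I$. We have $\theta(E_{11}\otimes g)=\pm E_{\bar1\bar1}\otimes g$, by definition if $\bar1=1$ and by (\ref{econj}) otherwise. So (\ref{etheta}) gives
$$
\theta(E_{ij}\otimes g)=\pm E_{\bj\,\bi}\otimes Y_j\,g\,Y_i^{-1}.
$$
Taking $j=\bi$ and $g=I$ shows that $Y_{\bi}=\pm Y_i$, and we choose the signs so that $Y_{\bi}=Y_i$. Then $\theta x=\pm\vp x$, with $\vp$ as in (\ref{ephi}). By Lemma \ref{lblocks}(c), the off-diagonal lines of the resulting Type II grading are components of $\Gamma$. Now apply Lemma \ref{lsame}.\epf

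\section{Arbitrary Gradings}

We first dispose of $n=2$, where the bracket $\Lambda^2L\to L$ is bijective. If there are two components $Fx$ and $W$, then $[x,W]=W$ and $[W,W]=Fx$. This is a $\Z_2$-grading, and it is refined by the eigenspaces of $\ad x$. If there are three components $Fb_i$, then $[b_2,b_3]$, $[b_3,b_1]$, $[b_1,b_2]$ are multiples of $b_1,b_2,b_3$ in some order. A $3$-cycle is excluded, since $\tr\ad b_i=0$. A transposition gives the root decomposition, and the identity gives Type I with $q=1$.

Together with Propositions \ref{ptypes}, \ref{pinner} and \ref{pouter}, this proves our main result.

\begin{theorem}\label{tmain}
Let $F$ be an algebraically closed field of characteristic zero and $n\ge2$. Every fine grading of $\rsl(n)$, with no assumption on its set of indices, is a group grading, and is conjugate by an inner automorphism to a grading of Type I or Type II. Consequently, every grading of $\rsl(n)$ is obtained, up to conjugation, by merging components of a grading of one of these types.
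\end{theorem}

The next theorem determines when the merging can leave the class of group gradings.

\begin{theorem}\label{tsmall}
Let $F$ be as above and $n\ge2$. Every grading of $\rsl(n)$ is a group grading if and only if $n\le4$.
\end{theorem}

\pp In view of Proposition \ref{pex} and the discussion of $n=2$, we may assume that $n=3$ or $4$. Let $\Gamma$ be a grading and $\Gamma_0$ a fine refinement of it. By Theorem \ref{tmain}, $\Gamma_0$ is a grading by an additive abelian group $U$, with support $S$. For $s,t\in S$ write $s\bowtie t$ if $[L_s,L_t]\ne0$, and $s\sim t$ if $L_s$ and $L_t$ lie in the same component of $\Gamma$. Then
\begin{equation}\label{erule}
s\sim s',\quad t\sim t',\quad s\bowtie t,\quad s'\bowtie t'\quad\Longrightarrow\quad s+t\sim s'+t'.
\end{equation}

By the invariance of the form, the condition $s\bowtie t$ is symmetric in the three elements $s,\ t,\ -s-t$. It holds whenever these lie in $S$ and do not all have weight zero. Indeed, two of the weights then have a negative inner product, and we can use the $\rsl(2)$-triple from Lemma \ref{lcanc}.

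\emph{The fine gradings.} For $q=\ell=2$, Type I is refined by Type II with $\bar1=2$, and Type II with $\bar1=1$ and scalar $Y_2$ is refined by Type I with $q=1$. For $\ell=1$ we can rescale the basis to make all $Y_i=1$. So Theorem \ref{tmain} leaves the following possibilities for $\Gamma_0$.

\begin{enumerate}
\item[(1)] $L=\mathrm{so}(6)$. The natural module has a basis $v_i$ in which $v_i$ pairs only with $v_{\bi}$, where $i\mapsto\bi$ is a product of $r$ disjoint transpositions, $0\le r\le3$. We have $\deg(v_i\wedge v_j)=\ve_i+\ve_j$ for $i\ne j$, where the \emph{letters} $\ve_i$ satisfy only the relations $\ve_i+\ve_{\bi}=0$, and $U$ is generated by $S$. Here $s\bowtie t$ whenever $s,t,s+t$ are nonzero elements of $S$.
\item[(2)] The root decomposition of $\rsl(3)$.
\item[(3)] Type II with $\ell=1$, where $i\mapsto\bi$ is a single transposition. Here $U=\Z\times\Z_2^{n-2}$, and the weight is the first coordinate. The set $S$ consists of all elements of weights $0,\pm1$ and two opposite elements of weights $\pm2$.
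\item[(4)] Type II with $\ell=1$ and $\bi=i$ for all $i$. Here $U=\Z_2^n$, $0\notin S$, $|S|=7$ or $13$, and $s\bowtie t$ if and only if $s+t\in S$.
\item[(5)] Type I with $q=1$ and $U=\Z_n^2$. Here $S=U\setminus\{0\}$, and $s\bowtie t$ if and only if $\det(s,t)\ne0$.
\item[(6)] Type II with $q=\ell=2$, $\bar1=1$ and $Y_2$ nonscalar. Here $|U|=16$. The degrees of the six diagonal components lie in a subgroup $U'$ of index $2$, and those of the eight off-diagonal lines fill $U\setminus U'$. We have $s\bowtie t$ whenever $s\in S\cap U'$ and $t\notin U'$.
\end{enumerate}

The four gradings in (1) are fine, because all their components other than $T$ are lines and Proposition \ref{pdual}(iii) prevents $T$ from splitting. Comparing $\dim T=r$, the dimensions of the components and their duality identifies them with the four remaining cases for $\rsl(4)$. For $r=3,2,1,0$ these are, respectively, the root decomposition, Type II with $\ell=1$ and two transpositions, Type II with $q=\ell=2$ and $\bar1=2$, and Type I with $G/F^*\cong\Z_2^4$.

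Put $\Delta=S-S$ and $\cE=\{s-t:s\sim t\}$. We prove three statements.
\begin{itemize}
\item[(A)] If $s,t\in S$ and $s-t\in\cE$, then $s\sim t$.
\item[(B)] If $g,g'\in\cE$ and $g+g'\in\Delta$, then $g+g'\in\cE$.
\item[(C)] $\cE=\Delta\cap\langle\cE\rangle$.
\end{itemize}
By (A) and (C), $\Gamma$ is a grading by $U/\langle\cE\rangle$, as required.

\emph{Proof of} (A). For $0\ne g\in\Delta$ let $S_g=\{s\in S:s-g\in S\}$. Join $s$ to $s+w$ if $w\bowtie s$ and $w\bowtie(s-g)$. This relation is symmetric by Proposition \ref{pdual}(i). By (\ref{erule}), it is enough to show that the graph $S_g$ is connected.

(1) Write $g$ as a shortest sum of letters. Its length is $2$ or $4$, and no letter occurs more than twice. In length $4$, the decompositions $g=s+(g-s)$ are the splittings of this word into two halves, each with two distinct letters. Exchanging two different letters between the halves gives an edge, and such exchanges connect all the splittings.

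If $g=\ve_i+\ve_j$, then $S_g$ consists of the two families $\ve_i+\ve_m$ $(m\ne i,\bj)$ and $\ve_j+\ve_m$ $(m\ne j,\bi)$, and possibly $0$ and $g$. Each family has at least four members, and those indexed by $m$ and $m'$ are joined unless $m'=\bar m$. (If the degree $0$ is involved, the step has nonzero weight.) When $i\neq j$, the step $\ve_j-\ve_i$, taken at any $m\ne i,j,\bi,\bj$, joins the two families. If $0$ or $g$ lies in $S_g$ but in neither family, then $\bi=i$, $\bj=j$ and $r>0$. A step $\ve_j+\ve_m$ with $\bar m\ne m$ then joins it to a family.

(2) The set $S$ is a hexagon with its centre. The set $S_g$ is a rhombus of side one root, two adjacent roots, or a single point, and steps by roots connect it.

(3) Unless $S_g$ is a single point, its weights form an interval of at least two integers. Elements of consecutive weights are joined.

(4) Two elements of $S_g$ are joined when their difference lies in $S$. For $n=3$ the graph is complete. For $n=4$ it has at least ten vertices, and each is joined to all but at most two of the others.

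(5) The neighbours of $s$ are the elements outside $s^\perp\cup(g+(s-g)^\perp)$, where $\perp$ refers to $\det$. For $n=3$, each of the seven vertices has at least four neighbours. For $n=4$, each of the fourteen vertices has at least four. Those $s$ for which both $s$ and $s-g$ have order $4$ have at least nine, and such $s$ exist. So there is only one connected component.

(6) If $g\in U'$, then $S_g\supset U\setminus U'$. This subset is connected because $S\cap U'$ generates $U'$, and every other vertex is joined to it. If $g\notin U'$, every vertex in $U'$ is joined to every vertex outside $U'$, and both kinds occur.

\emph{Proof of} (B). Let $g_1+g_2+g_3=0$, with all $g_i\in\Delta\setminus\{0\}$. We must show that if two of them lie in $\cE$, then so does the third. By (A) and (\ref{erule}), it suffices to find one of two configurations. A \emph{triangle} is a triple of elements of $S$ whose differences are the $\pm g_i$. A \emph{prism} is a representation $g_i=s_i-t_i$ in $S$ with $\sum s_i=\sum t_i=0$, $s_1\bowtie s_2$ and $t_1\bowtie t_2$.

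In cases (4)--(6) we have $|S|>\frac23|U|$, so some translate of $\{0,g_1,-g_2\}$ lies in $S$.

In case (3), consider the weights of $0,g_1,-g_2$. If they spread over at most $2$, translate them into $[-1,1]$. If they spread over $3$, one extreme is attained only once. Send that point to the element of $S$ of weight $2$ or $-2$, as appropriate. If they spread over $4$, use the fact that $\Delta$ has only one element of weight $4$.

In case (2), inspection of the hexagon gives a triangle unless $g_i=2\alpha_i$ for three roots $\alpha_i$. In that event $s_i=\alpha_i$, $t_i=-\alpha_i$ is a prism.

In case (1), cancel the letters of $g_1,g_2,g_3$ in pairs. This gives words $P_1,P_2,P_3$ such that $g_1=P_3-P_2$, $g_2=P_1-P_3$ and $g_3=P_2-P_1$, with no cancellation. Up to order, their lengths are $(1,1,1)$, $(3,1,1)$, $(2,2,0)$ or $(2,2,2)$.

For $(1,1,1)$, adding a new letter to each $P_a$ gives a triangle. For $(3,1,1)$, subtract a letter of $P_1$ from each $P_a$. We use the repeated letter of $P_1$ if there is one, and otherwise a letter different from $-P_2$ and $-P_3$. This again gives a triangle.

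For the last two patterns, recall that no letter occurs three times in an element of $\Delta$. So any two of the words of length $2$ can be split as $P_a=p_a+p_a'$ and $P_b=p_b+p_b'$ with $p_a-p_b$ and $p_a'-p_b'$ in $S\setminus\{0\}$. For $(2,2,0)$, subtracting $p_1+p_2'$ gives a triangle. For $(2,2,2)$, either the $P_a$ themselves form a triangle or, say, $P_1=2p_1$. In the latter event split $P_2$ and $P_3$ as above, and put $p_1'=p_1$. Then $s_1=p_3-p_2$ and $t_1=p_2'-p_3'$, with their cyclic shifts, form a prism.

\emph{Proof of} (C). Suppose that $v=g_1+\dots+g_m\in\Delta\setminus\cE$ with all $g_i\in\cE$, and choose such a $v$ with $m$ least. Put $g_0=-v$. By (B) and minimality, $m\ge3$ and
\begin{equation}\label{eout}
g_i+g_j\notin\Delta\quad\text{for }0\le i<j\le m.
\end{equation}

In cases (4)--(6) we have $\Delta=U$, so (\ref{eout}) is impossible. In case (1) with $r=0$, the set $\Delta$ omits only one element of $U=\Z_2^5$. That element is nonzero, so it cannot equal all three pairwise sums of $g_0,g_1,g_2$.

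In case (3), and in case (1) with $r=1,2$, the weights lie in $\Z$ or $\Z^2$. The set $\Delta$ contains every element whose weight is shorter than the longest weight occurring in $\Delta$. By (\ref{eout}), some $g_i$ has nonzero weight, and the sum of the weights of $g_i$ and $g_j$ is at least as long as either of them. So the nonzero weights of the $g_i$ make angles of at most $120^\circ$. They sum to zero, so by Carath\'eodory's theorem at most three of them have a vanishing positive combination. Some angle must then be exactly $120^\circ$, and no such angle occurs in $\Z^2$.

In case (2), and in case (1) with $r=3$, the group $U$ is a root lattice of rank at most $3$. With roots of squared length $2$, we have $\Delta=\{g:|g|^2\le8\}$. By (\ref{eout}), the $g_i$ are nonzero and $|g_i+g_j|^2\ge10$. If $|g_i|^2=|g_j|^2=8$, both vectors are doubled roots, so their inner product is a multiple of $4$ and hence nonnegative. In the other cases the cosine of the angle between them is at least $-2/\sqrt{48}$. So all the cosines exceed $-\frac13$. However, at most four of the $g_i$ have a vanishing positive combination, and among at most four such vectors some cosine is at most $-\frac13$. This contradiction proves (C) and the theorem.\epf

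\begin{thebibliography}{99}

\bibitem{BK} Y. Bahturin, M. Kochetov, Classification of group gradings on simple Lie algebras of types A, B, C and D, J. Algebra 324 (2010), 2971--2989.

\bibitem{BSZ} Y. Bahturin, S. Sehgal, M. Zaicev, Group gradings on associative algebras, J. Algebra 241 (2001), 677--698.

\bibitem{BZ} Y. Bahturin, M. Zaicev, Group gradings on simple Lie algebras of type ``A'', arXiv:math/0506055.

\bibitem{E06} A. Elduque, A Lie grading which is not a semigroup grading, Linear Algebra Appl. 418 (2006), 312--314.

\bibitem{E10} A. Elduque, Fine gradings on simple classical Lie algebras, J. Algebra 324 (2010), 3532--3571.

\bibitem{E21} A. Elduque, Non-group gradings on simple Lie algebras, arXiv:2107.13791.

\bibitem{EK} A. Elduque, M. Kochetov, Gradings on Simple Lie Algebras, Math. Surveys Monogr. 189, Amer. Math. Soc., 2013.

\bibitem{EKR} A. Elduque, M. Kochetov, A. Rodrigo-Escudero, Gradings on associative algebras with involution and real forms of classical simple Lie algebras, arXiv:2105.13666.

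\bibitem{HPP} M. Havl\'{\i}\v{c}ek, J. Patera, E. Pelantov\'a, On Lie gradings II, Linear Algebra Appl. 277 (1998), 97--125.

\bibitem{KY} M. Kochetov, V. Yadav, Gradings by cyclic groups on classical simple Lie algebras in prime characteristics, arXiv:2608.05023.

\bibitem{PPS} J. Patera, E. Pelantov\'a, M. Svobodov\'a, Fine group gradings of the real forms of $sl(4,\mathbb{C})$, $sp(4,\mathbb{C})$, and $o(4,\mathbb{C})$, arXiv:math-ph/0608032.

\bibitem{PZ} J. Patera, H. Zassenhaus, On Lie gradings I, Linear Algebra Appl. 112 (1989), 87--159.

\bibitem{Sv} M. Svobodov\'a, Fine gradings of low-rank complex Lie algebras and of their real forms, SIGMA 4 (2008), 039.

\end{thebibliography}
\end{document}
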